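\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rmN}{\mathcal{N}}

\begin{document}

\title{Translation-like Actions, Permutations, and Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Seward's theorem that a free group acts transitively and translation-like on each finitely generated infinite group $G$. The free group can be taken to be $\Z$ exactly when $G$ has finitely many ends, and can be given any finite rank above one exactly when $G$ is non-amenable. The proof rests on two operations on a rooted tree, each involving only a vertex and its children. The first writes down a solution to the Geometric Burnside's Problem as a product of two permutations. The second finds a $k$--regular spanning tree in the square of any locally finite tree whose degrees are at least $k \geq 3$. The only theorems we quote are Hall's Marriage Theorem and F{\o}lner's criterion.
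\end{abstract}
\maketitle

\section{Introduction} \label{SEC INTRO}

The subject of this paper is a theorem of Seward \cite{Sew} on geometric substitutes for free subgroups. A finitely generated infinite group need not contain $\Z$ (Golod--Shafarevich \cite{GS}), and a non-amenable group need not contain a non-abelian free group (Olshanskii \cite{O}). These examples settled Burnside's Problem and the von Neumann Conjecture. Whyte proposed asking both questions again with the following notion in the role of a subgroup.

\begin{defn}[Whyte, \cite{W}]
A right action $*$ of a group $H$ on a metric space $(X,d)$ is called \emph{translation-like} when it is free and $\sup_{x \in X} d(x, x*h) < \infty$ for each $h \in H$.
\end{defn}

Finitely generated groups will carry left-invariant word metrics, and $\F_m$ will denote the free group of rank $m$, so that $\F_1 = \Z$. Whyte \cite{W} characterized non-amenability by the existence of a translation-like action of $\F_2$. He left open the corresponding question for $\Z$, which Seward answered.

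\begin{thm}[Geometric Burnside's Problem; Seward, \cite{Sew}] \label{INTRO BP}
The group $\Z$ acts translation-like on every finitely generated infinite group.
\end{thm}

The main theorem of \cite{Sew} goes further and produces actions with a single orbit.

\begin{thm}[Seward, \cite{Sew}] \label{INTRO MAIN}
Suppose that $G$ is infinite and finitely generated, and let $m \geq 2$.
\begin{enumerate}
\item[\rm (i)] $\Z$ has a transitive translation-like action on $G$ if and only if $G$ has finitely many ends.
\item[\rm (ii)] $\F_m$ has a transitive translation-like action on $G$ if and only if $G$ is non-amenable.
\end{enumerate}
At least one of these two actions always exists.
\end{thm}

The theorem has a version for Cayley graphs (always taken with respect to finite generating sets), which also covers trees of odd degree.

\begin{thm}[Seward, \cite{Sew}] \label{INTRO SPAN}
Suppose that $G$ is infinite and finitely generated, and let $k \geq 3$.
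\begin{enumerate}
\item[\rm (i)] Some Cayley graph of $G$ has a $2$--regular spanning tree if and only if $G$ has finitely many ends.
\item[\rm (ii)] Some Cayley graph of $G$ has a $k$--regular spanning tree if and only if $G$ is non-amenable.
\end{enumerate}
At least one of these two trees always exists.
\end{thm}

Our purpose is to prove these three theorems more simply. We also recover the two theorems on graphs stated in the introduction of \cite{Sew} (see Theorem \ref{HAM} and Corollary \ref{TWO TREES}). We do not revisit the applications to tilings. The proof has three parts, which we now compare with earlier work.

The first part concerns $\Z$. Seward obtains a walk from the Erd\H{o}s--Gr\"unwald--Weiszfeld theorem on infinite Eulerian paths and thins it out by a matching argument. Cohen, Goodman-Strauss, and Rieck \cite{CGR} extended Theorem \ref{INTRO BP} to graphs of bounded degree. The closest work to ours is that of Carrasco-Vargas \cite{CV}, who proved Theorems \ref{HAM} and \ref{BP} below. He starts from the theorem of Sekanina \cite{Sek} and Karaganis \cite{Ka} that any two vertices of a finite connected graph are joined by a Hamiltonian path in its cube, refines it, and then develops lemmas for extending finite paths in both directions. (Sekanina also found one-way Hamiltonian paths in cubes of one-ended graphs.) We start instead from a formula $\sigma = \beta^{-1}\alpha$, valid on any rooted locally finite tree, together with a count showing that no proper finite subset is an orbit of $\sigma$. On an infinite tree this proves Theorem \ref{INTRO BP} outright, with no induction, limit, or discussion of ends. On a finite tree it lists the vertices with steps of length at most $3$, and transitive actions come from concatenating such lists. The pair $(\alpha, \beta)$ is adapted from the usual encoding of a bicolored plane tree by two permutations of its edges \cite{LZ}.

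The second part concerns non-amenable groups, and here the saving is greatest. Seward takes the forest given by Whyte's theorem and extends it to a spanning tree. To make this tree regular, he constructs a quasi-isometry by an induction with eight hypotheses, and then invokes the theorem that quasi-isometric non-amenable graphs of bounded degree are bilipschitz equivalent. We keep his outline, but replace the whole of the last step by a one-paragraph rewiring of the tree (Lemma \ref{REWIRE}). It is a variant of the first-child, next-sibling representation of a rooted tree \cite[Section 2.3.2]{Kn}. The initial forest comes from Whyte's matching argument \cite{W} (see also Schneider \cite{Sch}), which we give in full. It is short here because we need only a lower bound on the degrees.

The third part shows that the two cases cover all groups. For this Seward uses Stallings' Theorem and normal forms in amalgams and HNN extensions. We use a direct count of components, in the spirit of Hopf \cite{Ho} and Burton--Keane \cite{BK}.

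Section \ref{SEC PRELIM} fixes notation and translates actions into spanning trees. Section \ref{SEC HAM} constructs $\sigma$ and the Hamiltonian paths. Section \ref{SEC BP} contains Theorem \ref{INTRO BP} and clause (i) of Theorems \ref{INTRO MAIN} and \ref{INTRO SPAN}, and Section \ref{SEC SPAN} contains the rest.

\section{Preliminaries} \label{SEC PRELIM}

Throughout, $\Gamma$ is a connected, locally finite, simple graph with vertex set $V$ and path metric $d$. In particular $V$ is countable. For $F \subseteq V$ we write $\rmN_r(F)$ for the set of vertices at distance at most $r$ from $F$. The \emph{power} $\Gamma^c$ is the graph on $V$ in which distinct vertices are adjacent when their distance is at most $c$. A power of a Cayley graph of $G$ is again a Cayley graph of $G$. A $2$--regular spanning tree is the same thing as a \emph{bi-infinite Hamiltonian path}. Every forest in $\Gamma$ extends to a spanning tree: go through the edges of $\Gamma$ in some order, adding each one that creates no cycle.

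We identify a set of vertices with the subgraph it induces. If $K \subseteq V$ is finite and non-empty, then every component of $V - K$ contains a neighbor of $K$, so there are finitely many components. It follows that enlarging the finite set $K$ cannot lower the number of infinite components. The supremum of this number over all finite $K$ is the \emph{number of ends} of $\Gamma$. (By local finiteness, deleting edges as in \cite{Sew} gives the same supremum.) The number of ends of a finitely generated group is that of any of its Cayley graphs.

Call $\Gamma$ \emph{non-amenable} if there are $r \geq 1$ and $\lambda > 1$ such that $|\rmN_r(F)| \geq \lambda |F|$ for every finite $F \subseteq V$. We use two classical theorems.
\begin{enumerate}
\item[(1)] F{\o}lner's criterion \cite{F}: if $\Gamma$ is a Cayley graph of $G$, then $G$ is non-amenable if and only if $\Gamma$ is.
\item[(2)] Hall's Marriage Theorem \cite{Ha}: if $(X_i)_{i \in I}$ are finite sets and $|\bigcup_{i \in J} X_i| \geq |J|$ for every finite $J \subseteq I$, then there are pairwise distinct elements $x_i \in X_i$.
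\end{enumerate}

The following observation from \cite{Sew} lets us pass between actions and trees.

\begin{lem} \label{DICT}
Let $m \geq 1$. Then $\F_m$ has a transitive translation-like action on $(V,d)$ if and only if some power of $\Gamma$ has a $2m$--regular spanning tree.
\end{lem}

\begin{proof}
The free transitive right actions of $\F_m$ on $V$ are those of the form $\phi(g) * h = \phi(gh)$, where $\phi \colon \F_m \to V$ is a bijection. By the triangle inequality, such an action is translation-like exactly when there is $c$ with $d(\phi(g), \phi(gs)) \leq c$ for all $g \in \F_m$ and all free generators $s$. This says that $\phi$ carries the standard Cayley graph of $\F_m$, which is the $2m$--regular tree, onto a spanning subgraph of $\Gamma^c$.
\end{proof}

Finally, in a rooted tree the \emph{family} of a vertex $v$ is the set consisting of $v$ and its children. We call it \emph{even} or \emph{odd} according to the parity of the distance from $v$ to the root.

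\section{Hamiltonian paths} \label{SEC HAM}

We begin with the permutation $\sigma$. In the next lemma $\Gamma$ may be finite or infinite, and both cases will be used.

\begin{lem} \label{PERM}
For each $o \in V$ there is a permutation $\sigma$ of $V$ such that:
\begin{enumerate}
\item[\rm (i)] $d(v, \sigma(v)) \leq 3$ for all $v \in V$, and $d(o, \sigma^{-1}(o)) \leq 1$;
\item[\rm (ii)] any finite orbit of $\sigma$ is all of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Root a spanning tree of $\Gamma$ at $o$. All families are finite. The even families partition $V$, and the odd families partition $V - \{o\}$. Let $\alpha$ permute each even family in a single cycle. Let $\beta$ permute each odd family in a single cycle and fix $o$. Put
$$\sigma = \beta^{-1} \alpha.$$

(i). Let $w = \alpha(v)$, so that $v = \alpha^{-1}(w)$ and $\sigma(v) = \beta^{-1}(w)$. One of these two vertices is in the family of $w$, hence within distance $1$ of $w$. The other is in the family of the parent of $w$ (or equals $w$, if $w = o$), hence within distance $2$ of $w$. Also, $\sigma^{-1}(o) = \alpha^{-1}(o)$ is in the family of $o$.

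(ii). Let $O$ be a finite orbit. Then $\alpha(O) = \beta(O)$; call this set $O'$. Fix $v \in V$, and let $D$ consist of $v$ and all its descendants. Then $D$ is a union of families of one parity, and $D - \{v\}$ is a union of families of the other parity. Each of these two sets is therefore preserved by $\alpha$ or by $\beta$, and so
$$|O \cap D| = |O' \cap D| \quad \text{and} \quad |O \cap (D - \{v\})| = |O' \cap (D - \{v\})|.$$
Subtracting, we find that $v \in O$ if and only if $v \in O'$. Thus $O = \alpha(O) = \beta(O)$, and $O$ contains every family that it meets. Each edge of the tree lies within a family, so $O = V$.
\end{proof}

To obtain a single orbit in an infinite graph, we cut the graph into finite pieces strung along a path. As in \cite{CV}, finite components are absorbed as soon as they appear.

\begin{lem} \label{PEEL}
If $\Gamma$ has one end and $u_0 \in V$, then there are a path $u_0, u_1, u_2, \ldots$ and a partition of $V$ into finite connected sets $A_0, A_1, A_2, \ldots$ with $u_n \in A_n$.
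\end{lem}

\begin{proof}
Fix an enumeration of $V$ and put $U_0 = V$. Suppose we have a cofinite connected set $U_n$ containing $u_n$. Then $U_n - \{u_n\}$ has finitely many components, each adjacent to $u_n$, and exactly one is infinite. Call that one $U_{n+1}$. The set $A_n = U_n - U_{n+1}$ is finite and connected, and it contains $u_n$. Take a shortest path in $U_n$ from $u_n$ to the earliest vertex of $U_{n+1}$ in the enumeration, and let $u_{n+1}$ be its second vertex. Apart from $u_n$, this path lies in $U_{n+1}$.

It remains to see that $\bigcap_n U_n$ is empty. If not, let $w$ be its earliest vertex. For all large $n$ the earliest vertex of $U_{n+1}$ is $w$. From then on the distance from $u_n$ to $w$, measured in $U_n$, drops at every step, which is impossible.
\end{proof}

\begin{thm} \label{HAM}
Let $\Gamma$ be infinite. If $\Gamma$ has at most two ends, then $\Gamma^3$ has a bi-infinite Hamiltonian path. Conversely, if some power of $\Gamma$ has such a path, then $\Gamma$ has at most two ends.
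\end{thm}

\begin{proof}
Suppose that $\Gamma$ has one end. Choose any $u_0$, and take $u_n$ and $A_n$ from Lemma \ref{PEEL}. Apply Lemma \ref{PERM} to $A_n$ with $o = u_n$. Going once around the orbit of $u_n$ gives a list $L_n$ of the vertices of $A_n$ which starts at $u_n$, has steps of length at most $3$, and stops within distance $1$ of $u_n$. Hence the concatenations
$$L_0 L_1 L_2 \cdots, \qquad L_0 L_2 L_4 \cdots, \qquad L_1 L_3 L_5 \cdots$$
are paths in $\Gamma^3$. The last two, joined by the edge $u_0 u_1$, form a bi-infinite Hamiltonian path. The first is a one-way Hamiltonian path starting at $u_0$, which we use in the next case.

Suppose that $\Gamma$ has two ends. Choose a ball $K$ such that $V - K$ has two infinite components. Let $U$ be one of them and put $U' = V - U$. The set $U'$ is infinite, and it is connected because it consists of $K$ and components adjacent to $K$. Both $U$ and $U'$ have one end: if deleting a finite set $L$ from either left two infinite components, then $V - (K \cup L)$ would have at least three. Pick adjacent vertices $u \in U$ and $u' \in U'$. The cubes of $U$ and $U'$ have one-way Hamiltonian paths starting at $u$ and $u'$, and we join these by the edge $u u'$.

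For the converse, let $(x_n)_{n \in \Z}$ be a Hamiltonian path in $\Gamma^c$ and let $K$ be finite. For large $|n|$ we have $x_n \notin \rmN_c(K)$, so $x_n$ and $x_{n+1}$ lie in the same component of $V - K$. Thus at most two components account for all but finitely many vertices.
\end{proof}

The graph $\Gamma^3$ is bilipschitz equivalent to $\Gamma$, and any graph bilipschitz equivalent to $\Gamma$ is isomorphic to a spanning subgraph of a power of $\Gamma$. So Theorem \ref{HAM} contains the characterization in \cite[Theorem 3.3]{Sew}.

\section{Geometric Burnside's Problem} \label{SEC BP}

Theorem \ref{INTRO BP} is the case of Cayley graphs in the following statement, which needs only Lemma \ref{PERM}.

\begin{thm} \label{BP}
If $\Gamma$ is infinite, then $\Z$ acts translation-like on $(V,d)$.
\end{thm}

\begin{proof}
Set $v * n = \sigma^n(v)$, with $\sigma$ as in Lemma \ref{PERM}. No orbit is finite, so the action is free, and $d(v, v * n) \leq 3|n|$.
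\end{proof}

For transitive actions we must also deal with groups having more than two ends. Both conclusions of the next lemma are classical. We derive them from a single count.

\begin{lem} \label{ENDS}
A finitely generated group with more than two ends has infinitely many ends and is non-amenable.
\end{lem}

\begin{proof}
Let $\Gamma$ be a Cayley graph of the group. By vertex transitivity, there is $r$ such that deleting any ball of radius $r$ leaves at least three infinite components. We claim that deleting $n \geq 1$ pairwise disjoint balls of radius $r$ leaves at least $n$ infinite components.

We use induction on $n$, the case $n = 1$ being clear. For $n \geq 2$, label the balls $B_1, \ldots, B_n$ and their centers $x_1, \ldots, x_n$ so that $x_n$ is a center farthest from $x_1$. If $i < n$ and $z$ lies on a geodesic from $x_1$ to $x_i$, then
$$d(z, x_i) = d(x_1, x_i) - d(x_1, z) \leq d(x_1, x_n) - d(x_1, z) \leq d(z, x_n).$$
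Since $B_i \cap B_n = \varnothing$, this forces $z \notin B_n$. Hence $K = B_1 \cup \cdots \cup B_{n-1}$ lies in a single component of $V - B_n$. Two other infinite components of $V - B_n$ therefore miss $K$, and both lie in the component of $V - K$ containing $B_n$. So deleting $B_n$ from $V - K$ breaks that component into at least two infinite ones and leaves the others intact. This proves the claim. As $\Gamma$ contains arbitrarily many disjoint balls of radius $r$, it has infinitely many ends.

Now let $F \subseteq V$ be finite and non-empty, and let $b$ be the size of a ball of radius $2r$. Take a maximal collection of disjoint balls of radius $r$ centered in $F$. The concentric balls of radius $2r$ cover $F$, so the collection has at least $|F|/b$ members, and deleting them leaves at least $|F|/b$ infinite components. Each of these contains a vertex within distance $r+1$ of $F$ as well as vertices arbitrarily far from $F$, and hence a vertex at distance exactly $r+1$. Therefore $|\rmN_{r+1}(F)| \geq (1 + 1/b)|F|$, and F{\o}lner's criterion applies.
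\end{proof}

\begin{cor} \label{CLAUSE ONE}
Clause {\rm (i)} of Theorem \ref{INTRO MAIN} and clause {\rm (i)} of Theorem \ref{INTRO SPAN} hold.
\end{cor}

\begin{proof}
By Lemma \ref{ENDS}, $G$ has finitely many ends exactly when it has at most two. Apply Theorem \ref{HAM} to the Cayley graphs of $G$, and then Lemma \ref{DICT} with $m = 1$.
\end{proof}

\section{Regular spanning trees of Cayley graphs} \label{SEC SPAN}

We turn to degrees $k \geq 3$. The main point is that a vertex with too many children can lower its degree by lining them up along paths.

\begin{lem} \label{REWIRE}
Let $k \geq 3$, and let $T$ be a locally finite tree with all degrees at least $k$. Then $T^2$ has a $k$--regular spanning tree $T'$. If the degrees of $T$ are at most $M$, then moreover $T$ is a subgraph of $(T')^M$.
\end{lem}

\begin{proof}
Choose a root of $T$; the words ``child'' and ``family'' will refer to $T$. We grow $T'$ from the root alone, treating the vertices one at a time in order of their distance from the root in $T$. When the turn of $v$ comes, $v$ is already in $T'$ and its children are not. Its current degree $j$ is $0$ if $v$ is the root, and is $1$ or $2$ otherwise. In either case $k - j \geq 1$ and $v$ has at least $k - j$ children. Split the children into $k - j$ non-empty groups, and for each group $\{w_1, \ldots, w_t\}$ add the path $v, w_1, \ldots, w_t$ to $T'$. Now $v$ has degree $k$ and receives no further edges, while each child has degree $1$ or $2$ until its own turn.

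Each step attaches paths of new vertices to a tree, and every vertex has its turn, so the result is a $k$--regular tree on the vertex set of $T$. Each of its edges joins two members of a family and is thus an edge of $T^2$. Finally, the distance in $T'$ from $v$ to any child is at most the number of children of $v$.
\end{proof}

In passing, this gives Seward's extension of a theorem of Papasoglu \cite{P}.

\begin{cor} \label{TWO TREES}
Any two trees whose degrees are bounded and at least $3$ are bilipschitz equivalent.
\end{cor}

\begin{proof}
By Lemma \ref{REWIRE} with $k = 3$, each is bilipschitz equivalent to the $3$--regular tree.
\end{proof}

\begin{thm} \label{REGULAR}
Let $k \geq 3$. Then $\Gamma$ is non-amenable if and only if some power of $\Gamma$ has a $k$--regular spanning tree.
\end{thm}

\begin{proof}
Suppose that $\Gamma$ is non-amenable. Iterating the inequality $|\rmN_r(F)| \geq \lambda |F|$ gives $c$ such that $|\rmN_c(F)| \geq (k+1)|F|$ for all finite $F$. This is Hall's condition for the collection consisting of $k+1$ copies of each ball $\rmN_c(\{v\})$. So there are pairwise disjoint sets $C(v) \subseteq \rmN_c(\{v\})$, for $v \in V$, each of size $k+1$. Draw an arrow from $v$ to each point of $C(v)$. Every vertex receives at most one arrow.

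Regard the arrows as the edges of a multigraph, in which loops and pairs of parallel edges count as cycles. A cycle has as many arrows as vertices, so each of its vertices receives an arrow of that cycle. The cycle can thus be recovered from any of its vertices by following arrows backwards, and so distinct cycles share no vertex. Erase one arrow from each cycle. What remains is a forest in $\Gamma^c$ in which every vertex has kept at least $k$ outgoing arrows. Extend it to a spanning tree $T$ of $\Gamma^c$. By Lemma \ref{REWIRE}, the subgraph $T^2$ of $\Gamma^{2c}$ has a $k$--regular spanning tree.

Conversely, let $T$ be a $k$--regular spanning tree of $\Gamma^c$, and let $F \subseteq V$ be finite. At most $|F|$ edges of $T$ have both endpoints in $F$, so at least $(k-1)|F|$ edges of $T$ meet $F$. These edges form a finite forest with vertices in $\rmN_c(F)$. Hence $|\rmN_c(F)| \geq (k-1)|F| \geq 2|F|$.
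\end{proof}

\begin{proof}[Proof of Theorems \ref{INTRO MAIN} and \ref{INTRO SPAN}]
Clause (i) of each theorem is Corollary \ref{CLAUSE ONE}. Theorem \ref{REGULAR}, applied to the Cayley graphs of $G$, and F{\o}lner's criterion give clause (ii) of Theorem \ref{INTRO SPAN}. With $k = 2m$ and Lemma \ref{DICT} they give clause (ii) of Theorem \ref{INTRO MAIN}. By Lemma \ref{ENDS}, $G$ has finitely many ends or is non-amenable, which proves the last assertion of both theorems.
\end{proof}

Our constructions enlarge the generating set. Some enlargement is necessary in general, as Seward showed with $\Z * (\Z/3\Z)$. The arguments above therefore do not address the following question of his.

\begin{prob}[Seward, \cite{Sew}]
For an infinite finitely generated group with finitely many ends, can a regular spanning tree be found in the Cayley graph of any prescribed finite generating set?
\end{prob}

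\begin{thebibliography}{99}

\bibitem{BK}
R. M. Burton and M. Keane, \emph{Density and uniqueness in percolation}, Comm. Math. Phys. 121 (1989), 501--505.

\bibitem{CV}
N. Carrasco-Vargas, \emph{Translation-like actions by $\Z$, the subgroup membership problem, and Medvedev degrees of effective subshifts}, arXiv:2303.14820.

\bibitem{CGR}
D. B. Cohen, C. Goodman-Strauss, and Y. Rieck, \emph{Strongly aperiodic subshifts of finite type on hyperbolic groups}, arXiv:1706.01387.

\bibitem{F}
E. F{\o}lner, \emph{On groups with full Banach mean value}, Math. Scand. 3 (1955), 243--254.

\bibitem{GS}
E. S. Golod and I. R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261--272.

\bibitem{Ha}
M. Hall, Jr., \emph{Distinct representatives of subsets}, Bull. Amer. Math. Soc. 54 (1948), 922--926.

\bibitem{Ho}
H. Hopf, \emph{Enden offener R\"aume und unendliche diskontinuierliche Gruppen}, Comment. Math. Helv. 16 (1944), 81--100.

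\bibitem{Ka}
J. J. Karaganis, \emph{On the cube of a graph}, Canad. Math. Bull. 11 (1968), 295--296.

\bibitem{Kn}
D. E. Knuth, \emph{The Art of Computer Programming, Vol. 1: Fundamental Algorithms}, Addison-Wesley, 1968.

\bibitem{LZ}
S. K. Lando and A. K. Zvonkin, \emph{Graphs on Surfaces and Their Applications}, Springer, 2004.

\bibitem{O}
A. Yu. Olshanskii, \emph{On the question of the existence of an invariant mean on a group}, Uspekhi Mat. Nauk 35 (1980), no. 4, 199--200.

\bibitem{P}
P. Papasoglu, \emph{Homogeneous trees are bilipschitz equivalent}, Geom. Dedicata 54 (1995), 301--306.

\bibitem{Sch}
F. M. Schneider, \emph{About von Neumann's problem for locally compact groups}, arXiv:1702.07955.

\bibitem{Sek}
M. Sekanina, \emph{On an ordering of the set of vertices of a connected graph}, Publ. Fac. Sci. Univ. Brno 412 (1960), 137--142.

\bibitem{Sew}
B. Seward, \emph{Burnside's Problem, spanning trees and tilings}, Geom. Topol. 18 (2014), 179--210; arXiv:1104.1231.

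\bibitem{W}
K. Whyte, \emph{Amenability, bilipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. 99 (1999), 93--112.

\end{thebibliography}

\end{document}
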